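\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,anchorcolor=blue,citecolor=blue]{hyperref}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Tr{\mathrm{Tr}}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Counting polynomials by zero multiplicity]{Counting polynomials of fixed degree and bounded height by their zero multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The \emph{zero multiplicity} of a polynomial is the largest number of zero terms in a non-zero solution of the corresponding linear recurrence. We show that it equals $n-1$ for almost all integer polynomials of degree $n\ge 3$, and we count the exceptions. For every $k$ with $n\le k\le n(n-1)/2$, we prove an asymptotic formula for the number of polynomials of height at most $H$ with primitive Galois group and zero multiplicity at least $k$. The exponent of $H$ is given by Castelnuovo's bound for the genus of a projective curve, and the main term comes entirely from sparse polynomials.
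\end{abstract}

\maketitle

\section{Introduction}

Let $f(X)=X^n+a_1X^{n-1}+\cdots+a_n$, where $n\ge 3$ and $a_n\ne 0$, and consider the complex sequences $(u_x)_{x\in\Z}$ satisfying
\begin{equation}\label{sequence}
u_{x+n}+a_1u_{x+n-1}+\cdots+a_nu_x=0 \quad (x\in\Z).
\end{equation}
The \emph{zero multiplicity} $Z(f)$ is the supremum of the number of zero terms over all non-zero solutions of \eqref{sequence}. Since $n-1$ initial values can be set to zero, we always have $Z(f)\ge n-1$. The polynomial $f$ is \emph{degenerate} if the quotient of two of its distinct roots is a root of unity. Then $Z(f)=\infty$. For non-degenerate $f$, Schmidt \cite{Schmidt} proved that $Z(f)$ is bounded in terms of $n$ alone, and Amoroso and Viada \cite{AV} gave a doubly exponential bound. In the other direction, Bavencoffe and B\'ezivin \cite{BB} found examples with about $n^2/2$ zeros. For rational cubics the largest finite value is $6$, by a theorem of Beukers \cite{Beukers}.

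In order to understand the zeros of a randomly generated recurrence, Dubickas and Sha \cite{DS} counted the degenerate monic integer polynomials of degree $n$ and height at most $H$. Their number has order $H^{n-2}$ for $n\ge 4$ and $H\log H$ for $n=3$. This settles how often $Z(f)$ is infinite. Here we ask how often $Z(f)\ge k$, for each finite $k$.

Later counting results \cite{DS2,DS3} concern the roots of maximal modulus. There are also bounds for the size of the zeros over function fields \cite{FP}, in one-parameter families \cite{AMZ,OS}, and for most solutions of certain fixed recurrences \cite{Shirandami}. Very recently, the Skolem--Mahler--Lech theorem has been made effective; see \cite{Baccetti,Kravatskiy} and the references there. All these bounds depend on the initial values, whereas in $Z(f)$ both the initial values and the positions of the zeros are unrestricted. As far as we know, even the typical value of $Z(f)$ has not been determined before.

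Throughout, $H\ge 3$ is an integer, and the height of a polynomial is the maximum of the absolute values of its coefficients. The constants implied by $O$, $\ll$ and $\gg$ depend only on $n$ and $k$, unless we say otherwise. The same holds for the constant $C$, whose value may change from line to line.

We call $f\in\Q[X]$ \emph{Galois primitive} if it is irreducible and its Galois group acts primitively on its roots. Equivalently, there is no field strictly between $\Q$ and $\Q(\al)$, where $f(\al)=0$. This covers the Galois groups $S_n$ and $A_n$, and all irreducible polynomials when $n$ is prime. Let $P_{n,k}(H)$ be the number of non-degenerate Galois primitive monic $f\in\Z[X]$ of degree $n$ and height at most $H$ with $Z(f)\ge k$. For $j\ge 1$, put
$$
\pi(n,j)=\sum_{t\ge 0}\max\{n-1-tj,\,0\}.
$$
This is $n-1$ plus Castelnuovo's bound for the genus of a curve of degree $n$ spanning $\mathbb{P}^{j+1}$ (see \cite[Chapter III]{ACGH}), and
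$$
\frac{n(n-1)}{2}=\pi(n,1)>\pi(n,2)>\dots>\pi(n,n-1)=n-1.
$$
For $k\ge n$, let $e=e(n,k)$ be the least integer $e\ge 0$ such that $\pi(n,e+1)<k$.

Our main result is as follows.

\begin{theorem}\label{main}
For all integers $k\ge n\ge 3$, we have
\begin{equation}\label{law}
P_{n,k}(H)=\ga(n,k)(2H)^{e+1}+O\big(H^{e+1/2}(\log H)^C\big),
\end{equation}
where $\ga(n,k)$ is a positive integer if $k\le n(n-1)/2$, and is zero otherwise. All but $O(H^{e+1/2}(\log H)^C)$ of the polynomials counted have exactly $e+2$ non-zero coefficients.

If $k\le 3(n-1)/2$, then $e+1=2n-1-k$, and \eqref{law} also counts all irreducible monic integer polynomials of degree $n$ and height at most $H$ with $Z(f)\ge k$.
\end{theorem}

For example, the number of irreducible monic integer polynomials of degree $7$ with $Z(f)\ge k$ has the following order.
$$
\begin{array}{c|ccccc}
k & 7 & 8 & 9 & 10,11,12 & 13,\dots,21\\ \hline
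\text{order} & H^6 & H^5 & H^4 & H^3 & H^2
\end{array}
$$
So each extra zero costs a factor $H$ up to about $3n/2$ zeros, and from then on the zeros come in larger and larger groups. The integer $\ga(n,k)$ is defined in Section~\ref{families}. We shall see, for instance, that
$$
P_{n,k}(H)\sim 4\varphi(n)H^2 \qquad (n^2/4<k\le n(n-1)/2),
$$
where $\varphi$ is Euler's function.

Next we drop all conditions on $f$. Let $N_{n,k}(H)$ be the number of monic $f\in\Z[X]$ of degree $n$ and height at most $H$ with $f(0)\ne 0$ and $Z(f)\ge k$.

\begin{theorem}\label{all}
For $n\ge 3$, we have
$$
N_{n,n}(H)=(n-1)(2H)^{n-1}+O\big(H^{n-3/2}(\log H)^C\big).
$$
For every $k\ge n+1$, we have
$$H\log H\ll N_{n,k}(H)\ll H\log H \quad (n=3),$$
$$H^{n-2}\ll N_{n,k}(H)\ll H^{n-2}\quad (n\ge 4).$$
\end{theorem}

Thus, for almost every recurrence, no choice of initial values produces more than the $n-1$ trivial zeros, and almost every exception is explained by a vanishing coefficient. The second part strengthens the upper bounds of \cite[Theorem 1.1]{DS} for $n\ge 3$: admitting $n+1$ zeros is already as rare as admitting infinitely many.

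For doubly transitive groups there is also a statement without any height or error term. We identify a monic polynomial with the point $(a_1,\dots,a_n)\in\A^n$.

\begin{theorem}\label{structure}
Let $\mathcal{T}_n$ be the set of non-degenerate monic polynomials in $\Q[X]$ of degree $n\ge 3$ with doubly transitive Galois group. There is a number $T_n$ such that, for every $f\in\mathcal{T}_n$, some non-zero solution of \eqref{sequence} has $Z(f)$ zeros in $[0,T_n]$. For $k\ge n$, the Zariski closure of $\{f\in\mathcal{T}_n: Z(f)\ge k\}$ has dimension at most $e(n,k)+1$, with equality if $k\le n(n-1)/2$.
\end{theorem}

Finally, define $P^*_{n,k}(H)$ and $N^*_{n,k}(H)$ in the same way for integer polynomials $a_0X^n+\dots+a_n$ with $a_0a_n\ne 0$, where $Z(f)$ means $Z(f/a_0)$. As in \cite{DS}, all exponents go up by one.

\begin{theorem}\label{mainn}
For all integers $k\ge n\ge 3$, we have
$$P^*_{n,k}(H)=\ga(n,k)(2H)^{e+2}+O\big(H^{e+3/2}(\log H)^C\big),$$
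$$N^*_{n,n}(H)=(n-1)(2H)^{n}+O\big(H^{n-1/2}(\log H)^C\big).$$
For $k\ge n+1$, the order of magnitude of $N^*_{n,k}(H)$ is $H^2\log H$ if $n=3$, and $H^{n-1}$ if $n\ge 4$.
\end{theorem}

The condition $Z(f)\ge k$ defines an infinite union of varieties, one for each possible set of zeros, and our proofs have two main steps. First we show that the zeros can be moved into an interval of length $O((\log H)^{k+1})$, so that few of these varieties matter. This step rests on one deep recent result, a height bound for vanishing sums (Lemma~\ref{cancellation} below), which Baccetti \cite{Baccetti} derived from OpenAI's work on Vojta's conjecture \cite{OpenAI}. Then we prove a sharp bound for the dimension of the varieties. For this we regard a Wronskian as a polynomial in the exponent, an idea used by Reznick \cite{Reznick} for linearly dependent powers of polynomials. We use all the derivations of the family at once, and control the degree of the Wronskian by the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}. Our results do not improve the bounds that hold for every single non-degenerate $f$.

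Section~\ref{preliminary} collects the tools, and Sections~\ref{short} and \ref{families} carry out the two steps. Theorems~\ref{main} and \ref{structure} are proved in Section~\ref{PnH}, Theorem~\ref{all} in Section~\ref{NnH}, and Theorem~\ref{mainn} in Section~\ref{star}. In Section~\ref{comment} we evaluate some of the constants and discuss the limits of the results.

\section{Preliminaries}\label{preliminary}

Let $f$ be a monic polynomial of degree $n$ over a field $K$ of characteristic zero, with $f(0)\ne 0$, and let $\al$ be the class of $X$ in $K[X]/(f)$. The solutions of \eqref{sequence} in $K$ are the sequences $u_x=\ell(\al^x)$, where $\ell$ is a linear form on $K[X]/(f)$. Hence $Z(f)\ge k$ if and only if there is a set $A$ of $k$ integers such that the powers $\al^x$, $x\in A$, do not span $K[X]/(f)$. We then call $A$ a \emph{vanishing set} for $f$. This property is unaffected by translating $A$ or by extending $K$. If $f$ has distinct roots $\al_1,\dots,\al_n$, it says that
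\begin{equation}\label{rank}
\operatorname{rank}\,(\al_i^x)_{1\le i\le n,\ x\in A}<n.
\end{equation}

For $A\subset[0,T]$ with $|A|\ge n$, consider the matrix of coordinates of the $\al^x$, $x\in A$, in the basis $1,\al,\dots,\al^{n-1}$. Its $n\times n$ minors are integer polynomials in $a_1,\dots,a_n$ of degree at most $nT$, and they are homogeneous when $a_i$ is given weight $i$. Let $V_A\subset\A^n$ be their common zero set. When $f(0)\ne 0$, the set $A$ is a vanishing set for $f$ exactly if $f\in V_A$.

The vectors $(t^x)_{x\in A}$, $t\in\C^\times$, span $\C^A$, so for general $t$ such a vector lies outside a given proper subspace. Choosing the rows of \eqref{rank} one at a time, we see that $V_A\ne\A^n$.

We write $h$ for the absolute logarithmic Weil height. For a number field $E$ and $z\in E^\times$, put
$$
\delta_E=\frac{\log|\operatorname{disc}E|}{[E:\Q]},\qquad
R_E(z)=\frac{1}{[E:\Q]}\sum_{\operatorname{ord}_{\mathfrak p}z\ne 0}\log \mathrm{N}\mathfrak p .
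$$
Note that $R_E(z)\le 2h(z)$ and $R_E(zz')\le R_E(z)+R_E(z')$. The next lemma is the case of an exact zero in \cite[Theorem 2.1]{Baccetti}, where a Lean formalization is also reported.

\begin{lemma}\label{cancellation}
For each positive integer $r$ there is a constant $c(r)$ with the following property. Let $[E:\Q]\le r$ and $1\le s\le r$, and let $z_1,\dots,z_s\in E^\times$ have sum zero. If $U\ge 0$ satisfies $h(z_i)\le rU$ for all $i$ and $h(z_i/z_j)\ge U$ for all $i\ne j$, then
$$
U\le c(r)\Big(1+\delta_E+\sum_{i=1}^sR_E(z_i)\Big).
$$
\end{lemma}

We need it in the customary form for minimal vanishing sums.

\begin{lemma}\label{abc}
Let $z_1,\dots,z_s\in E^\times$ have sum zero, and suppose that no non-empty proper subsum vanishes. Then
$$
\max_{i,j}h(z_i/z_j)\ll 1+\delta_E+\sum_{i=1}^sR_E(z_i),
$$
where the implied constant depends only on $s$ and $[E:\Q]$.
\end{lemma}

\begin{proof}
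Denote the two sides by $M$ and $W$. Dividing by $z_1$ multiplies $W$ by at most $s+1$, so we may assume that $z_1=1$. Then $h(z_i)\le M$. Starting from $\eta_0=1$, define $r_l=\lceil\max\{s,[E:\Q],4/\eta_l\}\rceil$ and choose $\eta_{l+1}>0$ with
$$
8s(s+1)\max\{1,c(r_l)\}\,\eta_{l+1}\le\eta_l .
$$
For some $l\le s^2$, none of the numbers $h(z_i/z_j)$ lies in the open interval $(\eta_{l+1}M,\eta_lM)$. We may assume that $\eta_{l+1}M\ge\log s$, since otherwise $M\ll 1$.

As $2\eta_{l+1}<\eta_l\le 1$, the condition $h(z_i/z_j)\le\eta_{l+1}M$ defines an equivalence relation with at least two classes. The sum $y_\nu$ over a class is non-zero. It equals $z_i\varepsilon_\nu$, where $z_i$ is a member of the class and
$$
h(\varepsilon_\nu)\le s\eta_{l+1}M+\log s\le (s+1)\eta_{l+1}M\le \eta_lM/4 .
$$
Therefore $h(y_\nu)\le 2M$, and $h(y_\nu/y_{\nu'})\ge\eta_lM/2$ for $\nu\ne\nu'$. Lemma~\ref{cancellation}, applied to the $y_\nu$ with $r=r_l$ and $U=\eta_lM/2$, gives
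$$
\eta_lM/2\le c(r_l)\big(W+2s(s+1)\eta_{l+1}M\big)\le c(r_l)W+\eta_lM/4 .
$$
So $M\ll W$.
\end{proof}

For subspaces $B,B'$ of an algebra, $BB'$ denotes the span of all products $bb'$ with $b\in B$ and $b'\in B'$. The following is a special case of the main theorem of \cite{HLX}.

\begin{lemma}\label{Kneser}
Let $L/K$ be a finite separable field extension with no proper intermediate field, and let $B,B'$ be non-zero $K$-subspaces of $L$. Then
$$
\dim BB'\ge\min\{[L:K],\ \dim B+\dim B'-1\}.
$$
\end{lemma}

We use two standard facts about specialization. Part (i) follows from \cite[Chapter VII, \S2]{Lang}, since the local ring at a smooth point is integrally closed. Part (ii) is Cohen's form \cite{Cohen} of Hilbert's irreducibility theorem. By a \emph{$\Q$-variety} we mean a closed subset of an affine space that is defined and irreducible over $\Q$.

\begin{lemma}\label{special}
{\rm (i)} Let $p$ be a smooth rational point of a $\Q$-variety $V$, and let $F$ be a monic polynomial over $\Q(V)$ whose coefficients are regular at $p$. If the specialization of $F$ at $p$ is separable, then its Galois group over $\Q$ embeds, as a permutation group, in the Galois group of $F$ over $\Q(V)$.

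{\rm (ii)} Let $F\in\Z[y_1,\dots,y_m][X]$ be separable over $\Q(y_1,\dots,y_m)$. For all but $O_F(H^{m-1/2}\log H)$ integer points in $[-H,H]^m$, the specialization of $F$ is separable, of the same degree, and has the same Galois group as a permutation group.
\end{lemma}

We now turn to integer points. In the next two lemmas the constants depend only on the dimension $N$ of the ambient space. We freely use B\'ezout's inequality and the elementary bound $d(2H+1)^m$ for the number of integer points in $[-H,H]^N$ on a variety of dimension $m$ and degree $d$.

\begin{lemma}\label{strata}
Let $W\subset\A^N$ be defined by rational polynomials of degree at most $d\ge 2$. There are at most $d^{O(1)}$ $\Q$-varieties $V\subset W$, each of degree at most $d^{O(1)}$, such that every point of $W$ is a smooth point of one of them.
\end{lemma}

\begin{proof}
The components of $W$ over $\Q$ have total degree at most $d^N$. Let $V$ be a $\Q$-variety of degree $\delta$ and dimension $m$. If $m=0$ or $m=N$, it is smooth. Otherwise, a general rational linear projection maps $V$ finitely and birationally onto a hypersurface of degree at most $\delta$ in $\A^{m+1}$. Let $G$ be the pull-back of a non-zero partial derivative of its equation. Where $G\ne 0$, the hypersurface is smooth, so the projection is an isomorphism and $V$ is smooth. The components of $V\cap\{G=0\}$ have smaller dimension and total degree at most $\delta^2$. We start from the components of $W$ and repeat this step at most $N$ times.
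\end{proof}

By \cite[Theorem 3]{CCDN}, an affine plane curve of degree $d$, irreducible over $\Q$, has
\begin{equation}\label{curve}
O\big(d^3H^{1/d}(\log H+d)\big)
\end{equation}
integer points in $[-H,H]^2$. We deduce a variant of a bound of Pila \cite{Pila} with polynomial dependence on the degree; results of this kind also appear in \cite{CCDN}.

\begin{lemma}\label{nonlinear}
Let $V\subset\A^N$ be a $\Q$-variety of dimension $m\ge 1$ and degree $d$ which is not an affine linear subspace. Then $V$ has $O(d^{O(1)}H^{m-1/2}\log H)$ integer points in $[-H,H]^N$.
\end{lemma}

\begin{proof}
Choose coordinates $t_1,\dots,t_m$ that are algebraically independent on $V$. Every other coordinate $y$ satisfies on $V$ an irreducible rational equation in $t_1,\dots,t_m,y$ of degree at most $d$ and of positive degree in $y$. The points of $V$ at which one of the leading coefficients with respect to $y$ vanishes contribute $O(d^2H^{m-1})$. At most $d^N$ of the other points share the same $(t_1,\dots,t_m)$. Since $V$ is not linear, one of the equations, say $P(t_1,\dots,t_m,y)=0$, has degree at least $2$. It suffices to count its solutions.

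For two variables $u,v$ of $P$, put
$$
G_{uv}=P_v^2P_{uu}-2P_uP_vP_{uv}+P_u^2P_{vv}.
$$
This is the Hessian form of $P$ on the tangent vector $(P_v,-P_u)$ in the $(u,v)$-plane. It vanishes along each line that lies in $\{P=0\}$ and is parallel to this plane.

Suppose that $P\nmid G_{uv}$ for some $u,v$. There are $O(d^2H^{m-1})$ points with $P=G_{uv}=0$. Once the other $m-1$ variables are fixed, each remaining point lies on an irreducible factor of degree at least $2$ of a non-zero polynomial in $\Q[u,v]$ of degree at most $d$. So \eqref{curve} gives the required bound.

Now suppose that $P$ divides every $G_{uv}$. Near a complex point with $P=0$ and $P_y\ne 0$, write the hypersurface as $y=\phi(t_1,\dots,t_m)$. On tangent vectors, the Hessian of $P$ is $-P_y$ times that of $\phi$. The pairs $(t_i,y)$ therefore give $\phi_{ii}=0$, and then the pairs $(t_i,t_j)$ give $\phi_i\phi_j\phi_{ij}=0$. As $\phi$ is holomorphic, all $\phi_{ij}$ vanish identically. So $\phi$ is affine, and $P$ is a constant multiple of a product of at least two distinct conjugate linear factors. A rational zero of $P$ lies on all of them, which leaves $O(H^{m-1})$ points.
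\end{proof}

Lastly, polynomials with a multiple root are rare.

\begin{lemma}\label{multiple}
For $n\ge 3$, there are $O(H^{n-1})$ integer polynomials of degree $n$ and height at most $H$ with a multiple root, and $O(H^{n-2})$ monic ones.
\end{lemma}

\begin{proof}
Write $f=g^2g_1$ in $\Z[X]$, with $\deg g=j\ge 1$. Let the height of $g$ lie in $[M,2M)$, where $M$ is a power of $2$. The height is comparable to the Mahler measure, which is multiplicative. So $M\ll H^{1/2}$, and $g_1$ has height $O(H/M^2)$. This leaves
$$
O\big(M^{j+\epsilon}(H/M^2)^{n-2j+\epsilon}\big)
$$
polynomials, where $\epsilon=0$ in the monic case and $\epsilon=1$ in general. For $j=1$, the sum over $M$ is $O(H^{n-2+\epsilon})$. For $j\ge 2$ we have $n\ge 4$, and each of the $O(\log H)$ terms is $O(H^{n-2j+\epsilon}+H^{(j+\epsilon)/2})=O(H^{n-3+\epsilon})$.
\end{proof}

\section{Moving the zeros into a short interval}\label{short}

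A fixed polynomial can have vanishing sets of arbitrarily large diameter. For instance, if $f$ has fewer than $n$ terms, then every set of $n$ integers containing its exponents is a vanishing set. We show that every vanishing set can be replaced by a short one of the same size.

\begin{proposition}\label{compress}
Let $f\in\Q[X]$ be monic, with distinct non-zero roots $\al_1,\dots,\al_n$. Let $\Gamma$ be the group generated by the quotients $\al_i/\al_j$, and put $\lambda=1+\max_{i,j}h(\al_i/\al_j)$. Suppose that $0<\mu\le\lambda$, and that every element of $\Gamma$ of height less than $\mu$ is a root of unity. If $Z(f)\ge k\ge n$, then $f$ has a vanishing set of $k$ elements in an interval $[0,T]$ with $T\ll(\lambda/\mu)^{k+1}$.
\end{proposition}

\begin{proof}
The field $E=\Q(\Gamma)$ has degree at most $n!$, so the number $w$ of its roots of unity is $O(1)$. It is generated by a linear combination of the $\al_i/\al_1$ with bounded integer coefficients. Clearing the denominator, we get an integral generator of height $O(\lambda)$, and so $\delta_E\ll\lambda$. Moreover, for every $z\in\Gamma$,
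$$
R_E(\pm z)\le\sum_{i=1}^nR_E(\al_i/\al_1)\ll\lambda .
$$

Choose $\mathbf{x}=(x_1,\dots,x_k)\in\Z^k$ with distinct coordinates forming a vanishing set, such that $M=\max_j|x_j|$ is minimal. For an $n$-element set $J\subset\{1,\dots,k\}$ and a bijection $\sigma:J\to\{1,\dots,n\}$, define the homomorphism
$$
\chi_\sigma:\Z^k\to\Gamma,\qquad \chi_\sigma(\mathbf{v})=\prod_{j\in J}(\al_{\sigma(j)}/\al_1)^{v_j}.
$$
Expanding the minors, we see that \eqref{rank} is equivalent to the equations
\begin{equation}\label{minors}
\sum_{\sigma}\operatorname{sgn}(\sigma)\chi_\sigma(\mathbf{x})=0,
\end{equation}
one for each $J$. Split each of these sums into minimal vanishing subsums. Let $\Psi$ be the set of quotients $\chi_\sigma/\chi_\tau$, where $\sigma$ and $\tau$ occur in the same subsum. By Lemma~\ref{abc}, there is $c_1=c_1(n)$ such that
$$
h(\psi(\mathbf{x}))\le c_1\lambda\qquad(\psi\in\Psi).
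$$

Let $Q$ be the least integer greater than both $3w$ and $(c_1+n)\lambda/\mu$. We claim that $M<Q^{k+1}$. This proves the proposition, after a translation by $M$.

Assume that $M\ge Q^{k+1}$. By Dirichlet's theorem, there are an integer $q$ with $1\le q\le Q^k$ and a vector $\mathbf{y}\in\Z^k$ such that all coordinates of $\mathbf{z}=M\mathbf{y}-q\mathbf{x}$ have absolute value at most $M/Q$. Note that $q\le M/Q$. For $\psi\in\Psi$, we have $\psi(\mathbf{y})^M=\psi(\mathbf{x})^q\psi(\mathbf{z})$, and so
$$
Mh(\psi(\mathbf{y}))\le qc_1\lambda+n\lambda M/Q\le (c_1+n)\lambda M/Q<\mu M.
$$
Hence $\psi(\mathbf{y})$ is a root of unity, and $\psi(w\mathbf{y})=1$. Put
$$
\mathbf{x}'=\mathbf{x}-w\mathbf{y}=\Big(1-\frac{wq}{M}\Big)\mathbf{x}-\frac{w}{M}\mathbf{z}.
$$
Passing from $\mathbf{x}$ to $\mathbf{x}'$ multiplies all terms of each of our subsums by a common factor. So \eqref{minors} holds for $\mathbf{x}'$ as well. The numbers $wq/M$ and $|wz_j/M|$ are at most $w/Q<1/3$. Therefore
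$$
|x_i'-x_j'|>\tfrac23|x_i-x_j|-\tfrac23\ge 0\quad(i\ne j),\qquad |x_j'|<M-wq+\tfrac13<M.
$$
This contradicts the minimality of $M$.
\end{proof}

By the theorems of Northcott and Kronecker, there is $c_0=c_0(n)\in(0,1]$ such that every non-zero algebraic number of degree at most $n!$ and height less than $c_0$ is a root of unity. So we can always take $\mu=c_0$. For an integer polynomial of height at most $H$ we have $\lambda\ll\log H$, and we obtain the following.

\begin{corollary}\label{polylog}
Let $f\in\Z[X]$ be separable, of degree $n$ and height at most $H$, with $f(0)\ne 0$ and $Z(f)\ge k\ge n$. Then $f$ has a vanishing set of $k$ elements in $[0,T]$, where $T\ll(\log H)^{k+1}$.
\end{corollary}

For doubly transitive groups the dependence on $f$ disappears.

\begin{corollary}\label{bounded}
Let $f\in\Q[X]$ have degree $n$ and doubly transitive Galois group. If $Z(f)\ge k\ge n$, then $f$ has a vanishing set of $k$ elements in $[0,T]$, where $T\ll 1$.
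\end{corollary}

\begin{proof}
Let $z=\al_1^{m_1}\cdots\al_n^{m_n}$, with $\sum m_i=0$, be an element of $\Gamma$ that is not a root of unity. We may assume that $m_1\ne 0$. The numbers $\be_i=\al_i^n/(\al_1\cdots\al_n)$ are conjugate. The stabilizer $G_1$ of $\al_1$ is transitive on the other roots, so
$$
\prod_{g\in G_1}g(z)=\be_1^{\,m_1|G_1|/(n-1)} .
$$
Thus $h(\be_1)\le(n-1)h(z)$. From $(\al_i/\al_j)^n=\be_i/\be_j$ we get $h(\al_i/\al_j)\le 2h(z)$, and so $\lambda\le(c_0^{-1}+2)h(z)$. Now apply Proposition~\ref{compress} with $\mu=\lambda/(c_0^{-1}+2)$.
\end{proof}

\section{Sharp bounds for the zero multiplicity in families}\label{families}

In this section we show that a family with many parameters has few common zeros.

Let $K$ be a field of characteristic zero, and let $L$ be a product of finite extensions of $K$, with $\dim_KL=n$. Every derivation $D$ of $K$ extends uniquely to $L$ and commutes with the trace $\Tr:L\to K$. Given $\al\in L^\times$, put
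$$
B=\{D\al/\al:\ D\text{ a derivation of }K\}.
$$
This is a $K$-subspace of $L$. Define $B_0=K$, $B_1=K+B$ and $B_{t+1}=B_tB_1$, so that $B_t$ is spanned by the products of at most $t$ elements of $B$.

\begin{lemma}\label{Wronskian}
Suppose that $B_t=L$ for some $t$. Then, for every $c\in L^\times$,
$$
|\{x\in\Z:\ \Tr(c\al^x)=0\}|\le\sum_{t\ge 0}(n-\dim B_t).
$$
\end{lemma}

\begin{proof}
Choose a basis $b_1,\dots,b_n$ of $L$, where $b_i$ is a product of $t_i$ elements of $B$, such that for each $t$ the $b_i$ with $t_i\le t$ form a basis of $B_t$. Then
$$
t_1+\dots+t_n=\sum_{t\ge 0}(n-\dim B_t).
$$
Let $\Delta_i$ be the composition, in any order, of $t_i$ derivations that give the factors of $b_i$. For $P\in L[T]$ and $x\in\Z$, we have
$$
D\big(c\al^xP(x)\big)=c\al^x\Big(P^D(x)+\Big(\frac{Dc}{c}+x\frac{D\al}{\al}\Big)P(x)\Big),
$$
where $P^D$ is obtained by applying $D$ to the coefficients. By induction, $\Delta_i(c\al^x)=c\al^xP_i(x)$ for a polynomial $P_i\in L[T]$ with leading term $b_iT^{t_i}$. Let $W\in K[T]$ be the determinant of the coordinates of $P_1,\dots,P_n$ in the basis $b_1,\dots,b_n$. It is monic of degree $t_1+\dots+t_n$.

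If $\Tr(c\al^x)=0$, then applying $\Delta_i$ gives $\Tr(c\al^xP_i(x))=0$ for every $i$. So $P_1(x),\dots,P_n(x)$ lie in the kernel of a non-zero linear form on $L$, and $W(x)=0$.
\end{proof}

\begin{proposition}\label{Castelnuovo}
Let $K=\Q(a_1,\dots,a_n)$ have transcendence degree $m$, and let $F=X^n+a_1X^{n-1}+\dots+a_n$ be irreducible over $K$. Let $j\ge 1$ be an integer, and suppose that the Galois group of $F$ is primitive or that $j\ge(n-1)/2$. If $Z(F)>\pi(n,j)$, then $m\le j$. If moreover $m=j$, then $K$ has a derivation $D$ with $Da_i=ia_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $L=K(\al)$, where $F(\al)=0$. The non-zero solutions of \eqref{sequence} in $K$ are the sequences $\Tr(c\al^x)$ with $c\in L^\times$. Every derivation $D$ of $K$ satisfies
\begin{equation}\label{derivative}
F'(\al)D\al+\sum_{i=1}^n(Da_i)\al^{n-i}=0 .
\end{equation}
So $D\al=0$ implies $D=0$, and therefore $\dim B=m$.

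Assume that $\dim B_1\ge j+1$. We claim that
$$
\dim B_t\ge\min\{n,\,tj+1\}\qquad(t\ge 0).
$$
In the primitive case, this follows from Lemma~\ref{Kneser} by induction on $t$. If $j\ge(n-1)/2$, then $\dim B_1>n/2$, and we even have $B_2=L$. Indeed, otherwise $B_1$ and $cB_1$ would be orthogonal under the non-degenerate trace form for some $c\in L^\times$. The claim and Lemma~\ref{Wronskian} give $Z(F)\le\pi(n,j)$, a contradiction.

Hence $m\le\dim B_1\le j$. If $m=j$, then $1\in B$, so $D\al=\al$ for some $D$. Subtracting $nF(\al)=0$ from \eqref{derivative}, we get $\sum_{i=1}^n(Da_i-ia_i)\al^{n-i}=0$, as required.
\end{proof}

For hypersurfaces, no hypothesis on the Galois group is needed.

\begin{proposition}\label{hypersurface}
Let $|A|=n+1$. Suppose that a separable monic polynomial $f$ with $f(0)\ne 0$ lies on a hypersurface contained in $V_A$. Then $f$ is degenerate.
\end{proposition}

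\begin{proof}
Pull the hypersurface back to the space $\C^n$ of roots $(\al_1,\dots,\al_n)$, and let $Y$ be an irreducible component passing through the vector of roots of $f$. Then $\dim Y=n-1$, and \eqref{rank} holds over $K=\C(Y)$. So there are a non-empty set $I$ and $c_i\in K^\times$ such that $\sum_{i\in I}c_i\al_i^x=0$ for all $x\in A$.

Assume that no quotient $\al_i/\al_j$ with $i\ne j$ is constant on $Y$. Take $L=K^I$ and $\al=(\al_i)_{i\in I}$. The $\al_i$, $i\in I$, generate a field of transcendence degree at least $|I|-1$ over $\C$, so $\dim B_1\ge|I|-1$. By our assumption, $B_1$ separates the coordinates of $K^I$, and hence generates this algebra. Thus either $B_1=L$ or $B_2\ne B_1$, and in both cases $B_2=L$. Lemma~\ref{Wronskian} gives $|A|\le(|I|-1)+1\le n$, a contradiction.

So $Y$ is a hyperplane $\al_i=\kappa\al_j$. If $\kappa$ were not a root of unity, the rows $i$ and $j$ of the matrix in \eqref{rank} would be independent. The other $n-2$ coordinates are free on $Y$, and choosing them one at a time we would reach rank $n$. Hence $\kappa$ is a root of unity.
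\end{proof}

We now show that Proposition~\ref{Castelnuovo} is sharp. For a set $S$ with $\{0,n\}\subset S\subset\{0,1,\dots,n\}$, let
$$
F_S(X)=X^n+\sum_{s\in S,\ s<n}y_sX^s,
$$
where the $y_s$ are indeterminates over $\Q$. A vanishing set for $F_S$ is also one for every specialization with $y_0\ne 0$. Given $k\ge n$, we call $S$ \emph{admissible} if
$$
|S|=e(n,k)+2,\qquad \gcd S=1,\qquad Z(F_S)\ge k .
$$
The constant $\ga(n,k)$ is the number of admissible sets.

\begin{lemma}\label{lower}
We have $\ga(n,k)\ge 1$ for $n\le k\le n(n-1)/2$, and $\ga(n,k)=0$ for larger $k$.
\end{lemma}

\begin{proof}
If $k>n(n-1)/2$, then $e=0$, and the only candidate $\{0,n\}$ has greatest common divisor $n$. Otherwise, $1\le e\le n-2$ and $k\le\pi(n,e)$. Take $S=\{0,1,\dots,e,n\}$. Modulo $F_S$, we have $\al^n=g(\al)$ with $\deg g=e$. So $\al^{tn+i}=g(\al)^t\al^i$ lies in the span of $1,\al,\dots,\al^{n-2}$ whenever $t\ge 0$ and $0\le i\le n-2-te$. These exponents $tn+i$ are distinct, and there are exactly $\pi(n,e)$ of them.
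\end{proof}

The last lemma of this section is the usual uniform position argument; compare \cite[Chapter III]{ACGH}.

\begin{lemma}\label{double}
If $\gcd S=1$, then the Galois group of $F_S$ is doubly transitive.
\end{lemma}

\begin{proof}
Consider the triples $(g,\be,\be')$, where $g\in\C[X]$ has all its exponents in $S$, the numbers $\be,\be'\in\C^\times$ are distinct, and $g(\be)=g(\be')=0$. Since $0\in S$ and $\gcd S=1$, the vectors $(\be^s)_{s\in S}$ and $((\be')^s)_{s\in S}$ are not proportional. So the triples form a vector bundle over an irreducible base, and hence an irreducible variety. Over the non-empty open set of separable $g$ of degree $n$ with $g(0)\ne 0$, this variety is the covering whose fibres are the ordered pairs of distinct roots. Thus the monodromy group, which is contained in the Galois group of $F_S$, is transitive on these pairs.
\end{proof}

\section{The asymptotic formula for $P_{n,k}(H)$}\label{PnH}

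\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{polylog}, each polynomial counted by $P_{n,k}(H)$ lies on $V_A$ for some $k$-element set $A\subset[0,T]$, where $T\ll(\log H)^{k+1}$. Apply Lemma~\ref{strata} to all these $V_A$. We obtain a family $\mathcal V$ of $O((\log H)^C)$ $\Q$-varieties of degree $O((\log H)^C)$, each contained in some $V_A$, such that every polynomial $f$ we count is a smooth point of some $V\in\mathcal V$.

Fix such $f$ and $V$. Let $F=X^n+a_1X^{n-1}+\dots+a_n$, where $a_i\in\Q(V)$ are the coordinate functions. By Lemma~\ref{special}\,(i), $F$ is irreducible with primitive Galois group. Since $V\subset V_A$, we have $Z(F)\ge k>\pi(n,e+1)$. Proposition~\ref{Castelnuovo} with $j=e+1$ shows that
\begin{equation}\label{dimension}
\dim V\le e+1 .
\end{equation}

The members of $\mathcal V$ of dimension at most $e$ contribute $O(H^e(\log H)^C)$ polynomials. By Lemma~\ref{nonlinear}, the non-linear members of dimension $e+1$ contribute $O(H^{e+1/2}(\log H)^C)$.

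Suppose that $V$ is linear and has dimension $e+1$. By Proposition~\ref{Castelnuovo}, there is a derivation $D$ of $\Q(V)$ with $Da_i=ia_i$. In any relation $r_0+r_1a_1+\dots+r_na_n=0$ with $r_i\in\Q$, the terms lie in distinct eigenspaces of $D$, so each term vanishes. Hence $V$ is a coordinate subspace, that is, $F=F_S$ for a set $S$ with $|S|=e+2$. Here $0\in S$ because $f(0)\ne 0$, and $\gcd S=1$ because $f$ is non-degenerate. So $S$ is admissible.

Therefore, with $O(H^{e+1/2}(\log H)^C)$ exceptions, the polynomials we count are specializations of $F_S$ with $S$ admissible. In view of Lemma~\ref{lower}, this settles the case $e=0$.

Let $e\ge 1$, and let $S$ be admissible. There are $(2H)^{e+1}$ specializations of $F_S$ with $1\le|y_s|\le H$ for all $s$, and $O(H^e)$ others of height at most $H$. The former satisfy $Z(f)\ge k$, and distinct sets $S$ give distinct polynomials. By Lemmas~\ref{double} and \ref{special}\,(ii), all but $O(H^{e+1/2}\log H)$ of them have a doubly transitive, and hence primitive, Galois group. If a Galois primitive polynomial is degenerate, then all quotients of its roots are roots of unity, because the classes of roots modulo roots of unity form a system of blocks. By \cite[Proposition 3.1]{DS} with $\ell=n$, there are only $O(H)$ such polynomials. This proves \eqref{law} and the assertion about the coefficients.

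Finally, let $n\le k\le 3(n-1)/2$. For $(n-1)/2\le j\le n-1$ we have $\pi(n,j)=2n-2-j$, so $e=2n-2-k\ge(n-1)/2$. If $f$ is merely irreducible, then so is $F$, and Proposition~\ref{Castelnuovo} still applies. The condition $\gcd S=1$ now follows from $|S|=e+2>n/2+1$. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
The first assertion is trivial if $Z(f)=n-1$. Otherwise it follows from Corollary~\ref{bounded} with $k=Z(f)$, since $Z(f)$ is bounded in terms of $n$ by \cite{Schmidt}.

Fix $k\ge n$. By Corollary~\ref{bounded} and Lemma~\ref{strata}, there is a finite family of $\Q$-varieties $V\subset V_A$, with $|A|=k$, such that each $f\in\mathcal T_n$ with $Z(f)\ge k$ is a smooth point of one of them. The varieties that occur in this way satisfy \eqref{dimension}, which gives the upper bound. If $k\le n(n-1)/2$, the previous proof produced $\gg H^{e+1}$ integer polynomials $f\in\mathcal T_n$ of height at most $H$ with $Z(f)\ge k$, for all large $H$. So the dimension is at least $e+1$.
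\end{proof}

\section{Sharp bounds for $N_{n,k}(H)$}\label{NnH}

The multiplicative group acts on $V_A$ by $a_i\mapsto t^ia_i$. Being connected, it preserves each component. As the weights $1,\dots,n$ are distinct and non-zero, every linear component of $V_A$ is a coordinate subspace.

\begin{proof}[Proof of Theorem~\ref{all}]
By Lemma~\ref{multiple}, we may ignore polynomials with a multiple root in the upper bounds. By Corollary~\ref{polylog}, the other polynomials counted by $N_{n,k}(H)$ lie on $O((\log H)^C)$ $\Q$-varieties of degree $O((\log H)^C)$, each of which is a component of some $V_A$ with $|A|=k$. They all have dimension at most $n-1$.

Let $k=n$. By Lemma~\ref{nonlinear}, the components that are not hyperplanes contribute $O(H^{n-3/2}(\log H)^C)$. Each hyperplane has the form $a_i=0$. Conversely, if $a_i=0$ for some $i$ with $1\le i\le n-1$, then $f$ has at most $n$ terms. Any set of $n$ integers containing its exponents is a vanishing set, so $Z(f)\ge n$. There are $(n-1)(2H)^{n-1}+O(H^{n-2})$ such polynomials with $a_n\ne 0$, which proves the first formula.

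For the remaining upper bounds it is enough to take $k=n+1$. By Proposition~\ref{hypersurface}, the components of dimension $n-1$ contribute only degenerate polynomials. By \cite[Theorem 1.1]{DS}, their number is $O(H^{n-2})$ for $n\ge 4$ and $O(H\log H)$ for $n=3$. There are only $O(1)$ coordinate subspaces of dimension $n-2$, and they contribute $O(H^{n-2})$. By Lemma~\ref{nonlinear}, all other components contribute $O(H^{n-5/2}(\log H)^C)$.

The lower bounds come from the degenerate examples of \cite{DS}. For $n=3$, take $(X+a)(X^2+b)$ with positive integers $a,b$ such that $ab\le H$. For $n\ge 4$, take $(X^2+1)g(X)$, where $g$ is monic with coefficients in $[1,H/2]$.
\end{proof}

\section{Proof of Theorem~\ref{mainn}}\label{star}

We now work in $\A^{n+1}$ with coordinates $a_0,\dots,a_n$. Let $V_A^*$ be defined by the equations of $V_A$, homogenized with respect to $a_0$. Corollary~\ref{polylog} was stated for arbitrary leading coefficients, so only the following changes are needed.

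For $P^*_{n,k}(H)$, apply Lemma~\ref{strata} to the sets $V_A^*$, and let $f$ be a polynomial we count that is a smooth point of $V\subset V_A^*$. By Lemma~\ref{special}\,(i), the polynomial
$$
F=X^n+(a_1/a_0)X^{n-1}+\dots+a_n/a_0
$$
has primitive Galois group over $\Q(V)$, and hence over the subfield $K=\Q(a_1/a_0,\dots,a_n/a_0)$. By Proposition~\ref{Castelnuovo}, the transcendence degree of $K$ is at most $e+1$. Since $\Q(V)=K(a_0)$, we get $\dim V\le e+2$.

If equality holds, then $a_0$ is transcendental over $K$, and $K$ has a derivation with $D(a_i/a_0)=ia_i/a_0$. Extending it by $Da_0=a_0$, we obtain $Da_i=(i+1)a_i$ for $0\le i\le n$. As in Section~\ref{PnH}, a linear $V$ of dimension $e+2$ is then the coordinate subspace belonging to an admissible set. The other varieties contribute $O(H^{e+3/2}(\log H)^C)$. Each admissible set gives $(2H)^{e+2}$ polynomials with exactly these exponents, and all but $O(H^{e+3/2}\log H)$ of them are Galois primitive. There are $O(H^2)$ degenerate Galois primitive polynomials, by the bound for $I^*_{n,n}(H)$ in the proof of \cite[Theorem 5.1]{DS}. As admissible sets exist only when $e\ge 1$, the formula for $P^*_{n,k}(H)$ follows.

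For $N^*_{n,k}(H)$, note that the components of $V_A^*$ are invariant under $a_i\mapsto ta_i$ and under $a_i\mapsto t^{i}a_i$. So they are cones, and the linear ones are coordinate subspaces. We discard those contained in $a_0=0$. For $k=n$, the hyperplanes $a_i=0$ with $1\le i\le n-1$ give the main term, and Lemma~\ref{nonlinear} gives the error term. For $k=n+1$, a component of dimension $n$ meets $a_0=1$ in a hypersurface contained in $V_A$. By Proposition~\ref{hypersurface}, the separable polynomials we count on it are degenerate, and these are counted in \cite[Theorem 1.4]{DS}. All other components, and the polynomials with a multiple root, contribute $O(H^{n-1})$. The lower bounds follow from the degenerate polynomials $(aX+b)(cX^2+d)$ and $(X^2+1)g(X)$ with positive coefficients counted in \cite[Section 5]{DS}.
\qed

\section{Some explicit formulas}\label{comment}

At both ends of the range $n\le k\le n(n-1)/2$, the constant $\ga(n,k)$ can be evaluated.

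\begin{theorem}\label{constants}
For $n\ge 3$, we have $\ga(n,n)=n-1$. If $n^2/4<k\le n(n-1)/2$, then $e(n,k)=1$ and $\ga(n,k)=\varphi(n)$, so that
$$
P_{n,k}(H)\sim 4\varphi(n)H^2,\qquad P^*_{n,k}(H)\sim 8\varphi(n)H^3\qquad(H\to\infty),
$$
and almost all of these polynomials are trinomials.
\end{theorem}

\begin{proof}
We have $e(n,n)=n-2$. Each of the $n-1$ sets $S$ with $|S|=n$ contains two consecutive integers and is a vanishing set for $F_S$. So all of them are admissible.

Since $\pi(n,2)=\lfloor n^2/4\rfloor$, we have $e=1$ in the second case. Let $S=\{0,s,n\}$ with $\gcd(s,n)=1$. Modulo $F_S$, the power $\al^n$ is a linear combination of $1$ and $\al^s$. So, for $i,j\ge 0$ with $i+j\le n-2$, the power $\al^{is+jn}$ lies in the span of $1,\al^s,\dots,\al^{(n-2)s}$. These $n(n-1)/2$ exponents are distinct, because $is+jn$ determines $i$ modulo $n$. Hence all $\varphi(n)$ such sets are admissible.
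\end{proof}

The exponent $n-3/2$ in the error term of Theorem~\ref{all} cannot be lowered. Indeed, the solution of \eqref{sequence} with $u_0=\dots=u_{n-2}=0$ and $u_{n-1}=1$ has $u_{n+1}=a_1^2-a_2$. So the condition $a_2=a_1^2$ gives $\gg H^{n-3/2}$ polynomials with $Z(f)\ge n$ and no vanishing coefficient.

Finally, Theorem~\ref{main} does not extend to reducible non-degenerate polynomials. Fix a non-degenerate monic $g\in\Z[X]$ of degree $d<n$ with $g(0)\ne 0$. Each multiple $f=gg_1$ with $g_1(0)\ne 0$ satisfies $Z(f)\ge Z(g)$, and it is non-degenerate unless $g_1$ lies on one of finitely many hypersurfaces. For large $H$, this gives $\gg H^{n-d}$ non-degenerate monic polynomials with $Z(f)\ge Z(g)$. Taking for $g$ a trinomial with $d(d-1)/2\ge 2n$, we get the exponent $n-O(\sqrt n)$ for $k=2n$, whereas $e(n,2n)=n/3+O(1)$. So a sharp count of all non-degenerate polynomials, for every $k$, has to involve the largest zero multiplicity in each degree, which remains unknown. We do not know whether \eqref{law} holds for all irreducible non-degenerate polynomials when $n$ is composite and $k>3(n-1)/2$.

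\end{document}
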